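\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

\title{The two-phase Stefan problem at a wall:\\ tangential contact and logarithmic blow-up of the heat flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the two-phase Stefan problem near a wall whose prescribed temperature changes sign transversally. Suppose that the conductivities are equal and the contact line moves, or that they differ and the better conductor does not advance at or above an explicit critical speed. We prove that every weak solution is classical near the contact line, that its free boundary is a graph tangent to the wall, and that its gradient is unbounded. At distance $r$ from the contact line, the gradient is asymptotic to an explicit multiple of $|\log r|^{1/3}$ in the first case and of $|\log r|$ in the second. The critical speed is sharp.

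\section{Introduction}

We determine how the free boundary of the two-phase Stefan problem meets a wall on which the temperature is prescribed. The problem is
\begin{equation}\label{eq:main}
\begin{cases}
\p_t e=\Delta u,\quad e\in c^+u_+-c^-u_-+L\,\mathcal H(u) &\text{in }\Omega\times I,\\
u=g:=k^+T_+-k^-T_- &\text{on }\p\Omega\times I.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth domain, $I$ is an open interval, $\mathcal H$ is the Heaviside graph, and $u_\pm=\max\{\pm u,0\}$. The constants $c^\pm$, $k^\pm$ and $L$ are positive. The smooth function $T$ is the temperature of the wall, $k^\pm$ are the conductivities, $L$ is the latent heat, and $u$ is the temperature multiplied in each phase by the conductivity. On a regular free boundary, the outer normal velocity $V_\nu$ of the liquid $\{u>0\}$ satisfies
\begin{equation}\label{eq:stefan}
LV_\nu=|\nabla u^+|-|\nabla u^-|,
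\end{equation}
where $\nabla u^\pm$ are the limits from $\{\pm u>0\}$.

In the interior, weak solutions are continuous \cite{CE,DB1,Z}. Lipschitz or flat free boundaries are regular under a nondegeneracy condition, by the work of Athanasopoulos, Caffarelli and Salsa \cite{ACS2,ACS3}. In general there may be singularities and mushy regions; see \cite{PV} for recent results. At the wall, the general theory gives continuity of $u$, with moduli of logarithmic type \cite{DB2,BKLU,L}.

Much less is known about the free boundary at the wall. Classical solvability in the presence of contact was studied by Radkevich \cite{Ra} and Borodin \cite{Bo}, and the problem with surface tension and a right angle by Rauchecker \cite{R}. Karakhanyan \cite{K} proved linear growth at contact points for a steady casting problem. For the contact of elliptic two-phase free boundaries with a fixed boundary, we refer to \cite{AMM,KKS,KS}. As far as we know, three basic questions about \eqref{eq:main} have remained open, even for $k^+=k^-$. Is the free boundary of a weak solution regular near the wall? At which angle does it meet the wall? Is the heat flux bounded there?

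We now fix the hypotheses. Let $(x_0,t_0)\in\p\Omega\times I$ be a point of the \emph{contact line} $\{T=0\}$ at which $G:=|\nabla_{\p\Omega}T|>0$, and put
\[
q^\pm:=k^\pm G(x_0,t_0),\qquad v:=\frac{\p_tT}{G}(x_0,t_0).
\]
Thus $v$ is the speed at which the hot part of the wall expands. Exchanging the two phases reverses the sign of $v$. We may therefore assume that $q^-\ge q^+$, and that $v\ge0$ if $q^-=q^+$. Our main hypothesis is
\begin{equation}\label{eq:H}
q^--q^++Lv>0.
\end{equation}
For equal conductivities, it says that the contact line moves. For different conductivities, it says that the better conductor does not advance along the wall at speed $(q^--q^+)/L$ or more. In particular, it then holds for every contact line at rest.

For $x$ near $x_0$, let $y$ be the distance from $x$ to $\p\Omega$, and let $\xi\in\p\Omega$ be the nearest point. We extend functions from the wall by evaluating them at $(\xi,t)$, and set
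\[
d:=T/G,\qquad r:=(d^2+y^2)^{1/2}.
\]
To first order, $r$ is the distance to the contact line at time $t$. Let $\nu_0$ be the inner normal at $x_0$, and define
\begin{equation}\label{eq:F}
\F(r):=
\begin{cases}
\dfrac{q^--q^+}{\pi}\,\log\dfrac1r&\text{if }q^->q^+,\\[3mm]
\Big(\dfrac{3Lv\,(q^+)^2}{\pi}\,\log\dfrac1r\Big)^{1/3}&\text{if }q^-=q^+.
\end{cases}
\end{equation}
Our main result answers the three questions. It makes no assumption on the initial data or on the free boundary.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:H}, and let $u$ be a weak solution of \eqref{eq:main} near $(x_0,t_0)$. Then the following hold in a neighborhood of $(x_0,t_0)$.
\begin{itemize}
\item[(i)] Inside $\Omega$ we have $\{u>0\}=\{y<f(\xi,t)\}$ and $\{u<0\}=\{y>f(\xi,t)\}$. The function $f$ vanishes on $\{T\le0\}$, and is positive and locally $C^{1,1/8}$ in $(\xi,t)$ on $\{T>0\}$. Both $f$ and $\nabla_\xi f$ are continuous across the contact line.
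\item[(ii)] Away from the contact line, $\nabla u$ is continuous up to the free boundary from both sides, and \eqref{eq:stefan} holds pointwise.
\item[(iii)] As $(x,t)\to(x_0,t_0)$,
\begin{equation}\label{eq:laws}
\nabla u=-\F(r)\big(\nu_0+o(1)\big),\qquad
f=\big(1+o(1)\big)\frac{q^+d}{\F(d)}\quad\text{on }\{T>0\}.
\end{equation}
\end{itemize}
\end{Theorem}

Consequently, no solution is Lipschitz up to the wall under \eqref{eq:H}, however smooth the data. Integrating \eqref{eq:laws} shows that the optimal spatial modulus of continuity is $\rho\F(\rho)$. For equal conductivities, the advancing phase forms a film along the wall, whose apparent angle obeys
\[
\Big(\frac fd\Big)^3\sim\frac{\pi q^+}{3Lv\,\log(1/d)}.
\]

Above the critical speed, the wall data no longer determine the type of contact.

\begin{Theorem}\label{thm:fast}
Assume that $q^->q^+$ and $q^--q^++Lv<0$, and define $A_*>0$ by $(q^--q^+)(1+A_*^2)=L|v|$.
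\begin{itemize}
\item[(a)] For every $\eta>0$ there is a weak solution near $(x_0,t_0)$ with $|u|\le Cr$ and $\{u=0\}\subset\{|d+A_*y|\le\eta y\}$.
\item[(b)] There is another weak solution near $(x_0,t_0)$ with $u\le Cr-c\,y\log(1/r)$ for some $c>0$. It is not Lipschitz, and its zero set is tangent to the wall.
\end{itemize}
\end{Theorem}

We do not treat the borderline case $q^--q^++Lv=0$. It includes $k^+=k^-$ with $v=0$, where the solutions $x_1-Ax_n$ in a half-space show that every angle occurs.

The first step towards Theorem \ref{thm:main} is the following expansion.

\begin{Theorem}\label{thm:growth}
Under the assumptions of Theorem \ref{thm:main},
\[
u=g-\F(r)\,y+o\big(r+\F(r)\,y\big)\qquad\text{as }(x,t)\to(x_0,t_0).
\]
\end{Theorem}

We prove it by comparison with wedges whose angle varies slowly with $\log r$. Such wedges are familiar from the formal theory of wetting of Voinov \cite{V} and Cox \cite{C}. For a formal local analysis of heat flow at contact lines, see \cite{AD}.

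Theorem \ref{thm:growth} shows that $u$ is flat at the scale of the film. At that scale the effective heat capacity tends to zero, so we need a flatness theorem that is uniform in this limit. We prove one by the linearization method of De Silva \cite{D}. The hyperbolic scaling and the time-dependent slopes are those used by De Silva, Forcillo and Savin \cite{DFS} for one phase. The linear problem is a case of the transmission problem that Ferrari, Giovagnoli and Jesus \cite{FGJ} derived and studied for two phases. In our situation the two slopes are almost equal. This lets us replace their Harnack inequalities by an explicit construction in a long thin cylinder, where the lateral data have little influence, in the spirit of \cite{Ca}.

\smallskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:motiv} derives \eqref{eq:F} formally, and Section \ref{sec:prelim} contains the comparison tools. Theorems \ref{thm:growth}, \ref{thm:main} and \ref{thm:fast} are proved in Sections \ref{sec:growth}, \ref{sec:main} and \ref{sec:fast}, respectively. The flatness theorem is proved in Section \ref{sec:flat}.

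\section{Motivation of the contact laws}\label{sec:motiv}

The computation in this section is formal, and serves only to explain the barriers. Near the contact line, $u$ should be almost harmonic in each phase as a function of $(d,y)$. The wedge $q^+(d-Ay)_+-q^-(d-Ay)_-$ takes the right values on the wall. It satisfies \eqref{eq:stefan} exactly when $E(A)=0$, where
\begin{equation}\label{eq:E}
E(A):=q^--q^++\frac{Lv}{1+A^2}.
\end{equation}
Under \eqref{eq:H} we have $E>0$, so no wedge is a solution.

Write $d=r\cos\theta$, $y=r\sin\theta$, $s=\log(1/r)$, and let $A$ depend on $s$. The function $H=d-Ay+A'\theta d$ is harmonic up to terms in $A''$ and $A'''$. It equals $d$ on the hot part of the wall and $(1+\pi A')d$ on the cold part. So we try $u=q^+H_+-mH_-$ with $m=q^-/(1+\pi A')$. For large $A$, condition \eqref{eq:stefan} becomes $Lv\approx(q^+-m)A^2$, that is,
\[
\pi q^+A'\approx E(A).
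\]
The solutions of this equation satisfy $q^+A\sim\F(r)$. Above the critical speed, the equation also has the stable equilibrium $-A_*$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x=(x',x_n)$ and $\C_\rho=(-\rho,\rho)^n\times(-\rho,0]$. The \emph{parabolic boundary} of a compact set $D\subset\R^{n+1}$ consists of the points $(x,t)\in D$ for which no cylinder $B_\rho(x)\times(t-\rho,t]$ lies in $D$. In Sections \ref{sec:prelim}--\ref{sec:fast}, the constants $c,C>0$ and those in $O(\cdot)$ may depend on the data of \eqref{eq:main}.

\subsection{Weak solutions and comparison}
A \emph{weak solution} of the equation in \eqref{eq:main} is a continuous function $u$ such that $\p_te=\Delta u$ in distributions, for some measurable $e$ satisfying the inclusion in \eqref{eq:main} almost everywhere. It solves $c^\pm\p_tu=\Delta u$ in $\{\pm u>0\}$. A weak solution \emph{near $(x_0,t_0)$} is defined and continuous in a relative neighborhood of that point in $\overline\Omega\times I$, and equals $g$ on the wall.

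Consider a continuous function $V$ that changes sign across a smooth hypersurface $\{V=0\}$. Assume that $V$ is smooth up to this hypersurface from both sides, with $\nabla V^\pm\ne0$ on it. We call $V$ a \emph{strict subsolution} if $c^\pm\p_tV<\Delta V$ in the closure of each phase, and
\[
L\,\frac{\p_tV^+}{|\nabla V^+|}<|\nabla V^+|-|\nabla V^-|\quad\text{on }\{V=0\}.
\]
Strict supersolutions satisfy the reverse inequalities. The next two lemmas have symmetric versions for supersolutions. The first collects classical facts: see \cite{F,M} for existence and comparison, and \cite{CE,DB1,DB2,Z} for continuity.

\begin{Lemma}\label{lem:classical}
Let $\mathcal O$ be a smooth bounded domain and $Q=\mathcal O\times[t_1,t_2]$. Every continuous function on the parabolic boundary of $\overline Q$ is the trace of a weak solution in $C(\overline Q)$. If $u\in C(\overline Q)$ is a weak solution, $V\in C(\overline Q)$ is a strict subsolution in $Q$, and $V\le u$ on the parabolic boundary, then $V\le u$ in $Q$.
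\end{Lemma}

The second says that weak solutions are viscosity solutions, as in \cite{KP}.

\begin{Lemma}\label{lem:touch}
Let $u$ be a weak solution and $V$ a strict subsolution near $(\bar x,\bar t)$. If $V\le u$ for $t\le\bar t$, then $V(\bar x,\bar t)<u(\bar x,\bar t)$.

Consequently, let $u,V$ be continuous on a compact set $D$, with $V<u$ on its parabolic boundary. If $u$ is a weak solution and $V$ is a strict subsolution in the rest of $D$, then $V<u$ in $D$.
\end{Lemma}

\begin{proof}
Suppose that equality holds at $(\bar x,\bar t)$. The maximum principle for the heat equation forces $V(\bar x,\bar t)=0$. Let $\mathbf n$ be the direction of $\nabla V^+$ there. Fix $\rho$ so small that $V$ increases strictly along $\mathbf n$ near the closure of $Q=B_\rho(\bar x)\times[\bar t-\rho,\bar t]$. For small $\delta>0$, the function
\[
V\big(x+\delta\,[\rho^2/2-|x-\bar x|^2-\rho(\bar t-t)]\,\mathbf n,\ t\big)
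\]
is a strict subsolution in $Q$. It lies below $u$ on the parabolic boundary and is positive at $(\bar x,\bar t)$. This contradicts Lemma \ref{lem:classical}. For the second assertion, consider a point of $D\cap\{V\ge u\}$ with least time.
\end{proof}

\subsection{A first estimate at the wall}

\begin{Lemma}\label{lem:holder}
If $u$ is a weak solution near $(x_0,t_0)$, then $|u-g|\le My^{9/10}$ near that point, for some constant $M$.
\end{Lemma}

\begin{proof}
Fix a wall point $(\xi_1,t_1)$ near $(x_0,t_0)$, and let $\psi=y+|x-\xi_1|/(200n)$. In $\Omega\cap B_\rho(\xi_1)$ we have $|\nabla\psi|\ge1/2$ and $\psi\Delta\psi\le C\psi+1/100$. Hence $\Delta\psi^{9/10}\le-c\psi^{-11/10}$ if $\rho$ is small. Put
\[
V=2b_+-b_-,\qquad b=b_1-M_1\big(\psi^{9/10}+t_1-t\big),
\]
where $b_1$ is chosen so that $V(\xi_1,t_1)=g(\xi_1,t_1)-\delta$, with $\delta>0$.

For small $\rho$ we have $\Delta b>c^\pm\p_tb$. For large $M_1$ we have $L\p_tb<|\nabla b|^2$. So $V$ is a strict subsolution. Since $g$ is Lipschitz and $u$ is bounded, $V<u$ on the parabolic boundary of $\overline{\Omega\cap B_\rho(\xi_1)}\times[t_1-\rho,t_1]$ when $M_1$ is large. Apply Lemma \ref{lem:touch}, let $\delta\to0$, and evaluate on the normal through $\xi_1$ at time $t_1$. This gives the lower bound. The upper bound is symmetric.
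\end{proof}

\section{Proof of Theorem \ref{thm:growth}: slowly turning wedges}\label{sec:growth}

Fix $\sigma\in\{1,-1\}$ and $\eta\in(0,1/10]$. The sign $\sigma=1$ will give a subsolution, and $\sigma=-1$ a supersolution. We choose $\eps$ small depending on $\eta$, and then $r_0\le\eps$ small depending on $\eta$ and $\eps$. The constants $c,C$ do not depend on these three parameters.

If $\sigma=1$, let $\gamma\equiv1+3\eta$. If $\sigma=-1$, let $\gamma$ be a smooth nondecreasing function on $\R$ with
\[
\gamma=\eps\ \text{ on }(-\infty,1/\eps],\qquad \gamma=1-3\eta\ \text{ near }+\infty,\qquad |A\gamma'(A)|+|A^2\gamma''(A)|\le\eps.
\]
A slowly varying function of $\log A$ has these properties. Let $s_0=\log(1/r_0)$, and let $A(s)$ solve
\begin{equation}\label{eq:ode}
\pi q^+A'=\gamma(A)E(A)\quad\text{for }s\ge s_0,\qquad A(s_0)=A_0.
\end{equation}
We require $|A_0|\le r_0^{-1/4}$, and also $A_0\ge1/\eps$ if $\sigma=1$. We assume either \eqref{eq:H}, or that $q^->q^+$ and $A_0\ge1/\eps$. The second alternative is needed only in Section \ref{sec:fast}.

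In both cases $A$ increases to $+\infty$, and along the solution
\begin{equation}\label{eq:Ebounds}
\frac{c}{1+A^2}\le E(A)\le C,\qquad \eps\le\gamma(A)\le C\eps(1+|A|).
\end{equation}
Since $|E'|+|E''|\le C(1+|A|)^{-3}$, the first two derivatives of $\gamma E$ are $O(\eps/(1+|A|))$. Also $|A(s)|\le r_0^{-1/4}+C(s-s_0)$. With $r=e^{-s}$, it follows that
\begin{equation}\label{eq:Abounds}
\begin{gathered}
\frac{c\eps}{1+A^2}\le A'\le C,\qquad A'\le C\eps(1+|A|)E(A),\\
(1+|A|)\big(|A''|+|A'''|\big)\le C\eps A',\qquad r(1+|A|)^3\le Cr_0^{1/4}.
\end{gathered}
\end{equation}

To localize the comparison, we allow a small change of the wall temperature. Let $\tilde T$ be smooth with $\|\tilde T-T\|_{C^3}\le\eps$. Until the end of the next lemma, $d$ and $r$ are those defined by $\tilde T$, and $\theta\in[0,\pi]$ and $s$ are as in Section \ref{sec:motiv}. Put
\[
\hat G=\frac{|\nabla_{\p\Omega}\tilde T|}{G(x_0,t_0)},\qquad
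\tilde g=k^+\tilde T_+-k^-\tilde T_-=\hat G\,(q^+d_+-q^-d_-),
\]
and
\[
D=\{(x,t):\ x\in\overline\Omega,\ |(\xi-x_0,t-t_0)|\le\eps,\ r\le r_0\}.
\]
The barrier is
\begin{equation}\label{eq:U}
U=\hat G\,(q^+H_+-mH_-),\qquad H=r\,h(s,\theta),\qquad m=\frac{q^-}{N},
\end{equation}
where
\[
h=\cos\theta-A\sin\theta+A'\big[\theta\cos\theta+\sigma\eta(1-2\cos\theta)\big],\qquad N=1+(\pi-4\sigma\eta)A'.
\]
Note that $1\le N\le C$, and that $U$ is continuous in $D$ with $U=0$ at $r=0$.

\begin{Lemma}\label{lem:barrier}
In $D\cap\{y>0\}$, the function $U$ is a strict subsolution if $\sigma=1$, and a strict supersolution if $\sigma=-1$. Moreover,
\begin{equation}\label{eq:size}
U=\tilde g-\hat G\,m^*\big[\sigma\eta A'r+(A+O(1))\,y\big]\quad\text{in }D,
\end{equation}
where $m^*=m^*(x,t)$ lies between $q^+$ and $m$.
\end{Lemma}

\begin{proof}
Let $\nabla_2$ and $\Delta_2$ act in the variables $(d,y)$. In $D$ we have
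\begin{equation}\label{eq:geom}
\nabla d\cdot\nabla y=0,\quad|\nabla y|=1,\quad|\nabla d|=1+O(r),\quad \p_td=v+O(\eps),\quad\hat G=1+O(\eps).
\end{equation}
The second derivatives of $d$, $y$ and $\hat G$ are bounded.

\step{Step 1: The equation in each phase.}
We have $r\Delta_2H=h_{ss}-2h_s+h+h_{\theta\theta}$, and
\[
h+h_{\theta\theta}=A'(\sigma\eta-2\sin\theta),\qquad -2h_s=2A'\sin\theta+O(|A''|),\qquad h_{ss}=O(|A''|+|A'''|).
\]
Hence $r\Delta_2H=A'(\sigma\eta+O(\eps))$. Next,
\[
r\Delta_2(mH)=m\,r\Delta_2H+m''h+2m'(h_s-h).
\]
By \eqref{eq:Abounds}, the last two terms are $O\big((1+|A|)(|A''|+|A'''|)\big)=O(\eps A')$.

Both $W=q^+H$ and $W=mH$ satisfy $|W|/r+|\nabla_2W|+r|\nabla_2^2W|\le C(1+|A|)$. So \eqref{eq:geom} gives
\[
(\Delta-c^\pm\p_t)(\hat GW)=\hat G\Delta_2W+O(1+|A|).
\]
By \eqref{eq:Abounds}, $1+|A|\le C\eps^{-1}r_0^{1/4}A'/r$. Thus this expression has the sign of $\sigma$ when $\eps$ and then $r_0$ are small.

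\step{Step 2: The Stefan condition.}
We have $\nabla_2H=(1,-A)+O(A')$ and $N=1+O(A')$, while $A'\le C\eps(1+|A|)$. In particular $\nabla H\neq0$. By \eqref{eq:Ebounds}, \eqref{eq:Abounds} and \eqref{eq:geom},
\[
\frac{NL\,\p_tH}{\hat G|\nabla H|^2}=\frac{Lv+O(\eps+A')}{1+A^2}=\frac{Lv}{1+A^2}+O(\eps E).
\]
We must show that $J=\hat G(q^+-m)|\nabla H|^2-L\p_tH$ has the sign of $\sigma$ on $\{H=0\}$. By \eqref{eq:ode},
\[
N(q^+-m)=q^+N-q^-=\Big(1-\frac{4\sigma\eta}{\pi}\Big)\gamma E-(q^--q^+).
\]
Therefore
\[
\frac{NJ}{\hat G|\nabla H|^2}=\Big[\Big(1-\frac{4\sigma\eta}\pi\Big)\gamma-1+O(\eps)\Big]E.
\]
If $\sigma=1$, the bracket is at least $\eta-C\eps$. If $\sigma=-1$, it is at most $-\eta+C\eps$, because $\gamma\le1-3\eta$.

\step{Step 3: The size of $U$.}
We have $h(s,0)=1-\sigma\eta A'$ and $h(s,\pi)=-N-\sigma\eta A'$. Moreover, $h+A\sin\theta$ is Lipschitz in $\theta$ with constant $C$. Hence
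\[
H=d_+-Nd_--\sigma\eta A'r-(A+O(1))\,y.
\]
The map $z\mapsto\hat G(q^+z_+-mz_-)$ sends $d_+-Nd_-$ to $\tilde g$. This gives \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Take $A_0=\sigma r_0^{-1/4}$. Let $\zeta\ge0$ be a smooth function on the wall with $\|\zeta\|_{C^3}\le\eps/2$, which vanishes where $|(\xi-x_0,t-t_0)|\le\eps/2$ and is positive where $|(\xi-x_0,t-t_0)|=\eps$. For $0<\delta\le\eps/2$, we use the barrier associated with
\[
\tilde T=T-\sigma(\zeta+\delta).
\]
Lemma \ref{lem:holder} and \eqref{eq:size} give, in $D$,
\[
\sigma(u-U)\ge-My^{9/10}+k^+(\zeta+\delta)+\hat Gm^*\big[\eta A'r+(\sigma A-C)y\big].
\]
We claim that the right side is positive on $\p D$ if $r_0$ is small, independently of $\delta$.
\begin{itemize}
\item On the wall it is at least $k^+\delta$.
\item Where $|(\xi-x_0,t-t_0)|=\eps$, the term $k^+\zeta$ has a positive lower bound independent of $r_0$. The negative terms tend to zero with $r_0$, by \eqref{eq:Abounds}.
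\item Where $r=r_0$, we have $\sigma A=r_0^{-1/4}$ and $A'\ge c\eps r_0^{1/2}$. So the last term is at least $c\eta\eps r_0^{3/2}+cr_0^{-1/4}y$. By Young's inequality, $My^{9/10}\le cr_0^{-1/4}y+CM^{10}r_0^{9/4}$.
\end{itemize}
Lemmas \ref{lem:touch} and \ref{lem:barrier} now give $\sigma(u-U)>0$ in $D$. Let $\delta\to0$. Near $(x_0,t_0)$ we then have $\tilde T=T$.

As $s\to\infty$, equation \eqref{eq:ode} yields
\[
A'\to(1+3\sigma\eta)\frac{q^--q^+}{\pi q^+},
\qquad\text{and}\qquad
(A^3)'\to(1+3\sigma\eta)\frac{3Lv}{\pi q^+}\quad\text{if }q^-=q^+.
\]
In both cases, $m=q^+(1+O(\eta))$ and $q^+A=\F(r)(1+O(\eta))$ for large $s$. Since $\hat G\to1$ at $(x_0,t_0)$, formula \eqref{eq:size} shows that
\[
\sigma\big(u-g+\F(r)y\big)\ge-C\eta\big(r+\F(r)y\big)
\]
in a neighborhood of $(x_0,t_0)$ depending on $\eta$. As $\sigma$ and $\eta$ are arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

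We shall rescale $u$ to a solution of
\begin{equation}\label{eq:lambda}
\p_te=\Delta u,\qquad e\in\lambda(c^+u_+-c^-u_-)+\mathcal H(u),
\end{equation}
with $\lambda$ small. The following result is proved in Section \ref{sec:flat}.

\begin{Proposition}\label{prop:flat}
There are $R\ge8$, $\eps_*>0$ and $C$, depending only on $n$ and $c^\pm$, with the following property. Let $u$ be a weak solution of \eqref{eq:lambda} in $\C_{2R}$, with $0<\lambda\le\eps_*$ and $|u-x_n|\le\eps\le\eps_*$. Then, in $\C_1$, the set $\{u=0\}$ is the graph of a $C^{1,1/8}$ function of $(x',t)$. The gradient $\nabla u$ is continuous up to this graph from both sides, \eqref{eq:stefan} holds with $L=1$, and $|\nabla u-e_n|\le C\eps$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any sequence $(x_j,t_j)\to(x_0,t_0)$ in $\overline\Omega\times I$, off the contact line. A subscript $j$ denotes a value at $(x_j,t_j)$, and $\F_j=\F(r_j)\to\infty$. Set
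\[
\rho_j=\max\Big\{y_j,\frac{r_j}{\F_j}\Big\}\le r_j,\qquad
u_j(x,t)=\frac{u(x_j+\rho_jx,\ t_j+L\rho_jt/\F_j)}{\F_j\rho_j}.
\]
Then $u_j$ solves \eqref{eq:lambda} with $\lambda_j=\F_j\rho_j/L\to0$.

Consider the points of its domain with $|x|\le1/4$ and $|t|\le1$. At the corresponding original points,
\[
r_j/2\le r\le2r_j\le2\F_j\rho_j,\qquad y=y_j+\rho_j\,\nu_0\cdot x+o(\rho_j),\qquad g=g_j+O(\rho_j).
\]
Along a subsequence, $y_j/\rho_j\to\bar y\in[0,1]$ and $g_j/(\F_j\rho_j)\to\bar g$. Theorem \ref{thm:growth} gives the uniform convergence
\begin{equation}\label{eq:blowup}
u_j\to\bar g-\bar y-\nu_0\cdot x.
\end{equation}

\step{Case 1: $\bar g\ne\bar y$.}
In a fixed neighborhood of the origin, $u_j$ has a strict sign. So it solves a fixed heat equation in the variables $(x,t/\lambda_j)$. If $\bar y=0$, the rescaled walls converge smoothly to a hyperplane. The wall values of $u_j$ are then rescalings of $k^+T$ or of $k^-T$, and are bounded in $C^2$ in these variables. By interior or boundary estimates, the functions $\nabla u_j(\cdot,0)$ are equicontinuous near the origin. Thus $\nabla u_j(0,0)\to-\nu_0$.

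\step{Case 2: $\bar g=\bar y$.}
Here $\bar y>0$. Otherwise we would have $\rho_j=r_j/\F_j$ for large $j$ and $|d_j|/r_j\to1$, so that $|\bar g|\in\{q^+,q^-\}$. Hence \eqref{eq:blowup} holds in a fixed interior cylinder. Rotate so that $e_n=-\nu_0$. For a small fixed $\kappa>0$ and large $j$, Proposition \ref{prop:flat} applies to $\kappa^{-1}u_j(\kappa x,\kappa(t+\frac12))$, with $\eps=o(1)$. So $u$ is classical near $(x_j,t_j)$, and its zero set is $C^{1,1/8}$ there. Again $\nabla u_j(0,0)\to-\nu_0$, where either one-sided limit may be used on the free boundary.

\smallskip
The sequence was arbitrary. This proves (ii), the local regularity of the zero set, and the first formula in \eqref{eq:laws}.

In particular, $u$ decreases strictly along the inner normals in a neighborhood $\{|(\xi-x_0,t-t_0)|<\delta,\ y\le\delta\}$. By Theorem \ref{thm:growth}, $u<0$ on its face $\{y=\delta\}$ if $\delta$ is small. So the normal through $\xi$ contains one interior zero of $u$ if $T(\xi,t)>0$, and none otherwise. This defines $f$. The normals cross the zero set transversally, so $f$ is locally $C^{1,1/8}$ on $\{T>0\}$.

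At an interior zero, Theorem \ref{thm:growth} gives $g=\F(r)y+o(r+\F(r)y)$. Since $g=O(r)$, we get $y=o(r)$ and hence $r\sim d$. It follows that $\F(d)f\sim q^+d$, which is the second formula in \eqref{eq:laws}.

Finally, the spatial normal to the free boundary is parallel to $\nabla u^+$. So $f\to0$ and $\nabla_\xi f\to0$ at $(x_0,t_0)$. Hypothesis \eqref{eq:H} holds at all nearby points of the contact line, and the same argument applies there. This completes the proof of (i).
\end{proof}

\section{Proof of Theorem \ref{thm:fast}: fast contact lines}\label{sec:fast}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
We solve Dirichlet problems, by Lemma \ref{lem:classical}, in a small cylinder $\mathcal O\times[t_0-\delta,t_0+\delta]$. Here $\mathcal O\subset\Omega\cap B_\delta(x_0)$ is a smooth domain that coincides with $\Omega$ near $x_0$. We take $\tilde T=T$ in the notation of Section \ref{sec:growth}.

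(a) We may assume that $\eta<A_*$. Put $\Psi(z)=q^+z_+-q^-z_-$. For $\sigma=\pm1$ let
\[
A_\sigma=-A_*+\frac{\sigma\eta}2,\qquad H_\sigma=d-A_\sigma y+\sigma r^{3/2}\psi(\theta),\qquad \psi=\frac12+\cos\frac32\Big(\theta-\frac\pi2\Big).
\]
We have $\Delta_2H_\sigma=\frac98\sigma r^{-1/2}$. The remaining terms in $(\Delta-c^\pm\p_t)(\hat GH_\sigma)$ are bounded, as in Step 1 of Lemma \ref{lem:barrier}. Moreover,
\[
\hat G(q^+-q^-)|\nabla H_\sigma|^2-L\p_tH_\sigma\to-(1+A_\sigma^2)E(A_\sigma)\quad\text{as }(x,t)\to(x_0,t_0),
\]
and this limit has the sign of $\sigma$. So, for small $\delta$, $\hat G\Psi(H_1)$ is a strict subsolution and $\hat G\Psi(H_{-1})$ is a strict supersolution.

Since $\psi$ is negative at $0$ and $\pi$, we have $\psi\le C\sin\theta$. Therefore $H_1\le d+A_*y\le H_{-1}$ for small $r$. Let $u$ be the solution with data $\hat G\Psi(d+A_*y)$, which equal $g$ on the wall. By comparison,
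\[
\hat G\Psi(H_1)\le u\le\hat G\Psi(H_{-1}).
\]
Hence $|u|\le Cr$, and $|d+A_*y|\le\eta y/2+Cr^{3/2}$ on $\{u=0\}$. For small $r$, the last inequality gives first $r\le Cy$ and then $|d+A_*y|\le\eta y$.

(b) Let $U$ be the supersolution of Lemma \ref{lem:barrier} with $\sigma=-1$, $\eta=1/10$ and $A_0=1/\eps$. By \eqref{eq:size}, $U\ge g$ on the wall. The solution with data $\min\{g,U\}$ therefore equals $g$ on the wall and satisfies $u\le U$. Since $A(s)\ge cs$ for large $s$, the bound follows from \eqref{eq:size}. It implies that $y\le Cr/\log(1/r)$ on $\{u=0\}$, and that $u$ is not Lipschitz along the normal through $x_0$.
\end{proof}

\section{Estimates for flat solutions}\label{sec:flat}

In this section, constants called universal, and those denoted by $C$, depend only on $n$ and $c^\pm$. The rescaling $u(\tau x,\tau t)/\tau$ preserves \eqref{eq:lambda} and replaces $\lambda$ by $\tau\lambda$.

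A \emph{profile} consists of two smooth positive functions $a^\pm(t)$ and a function
\[
\ell(x,t)=x_n+p\cdot x'+b(t),\qquad p\in\R^{n-1},\qquad b'=(1+|p|^2)(a^+-a^-).
\]
Thus $a^+\ell_+-a^-\ell_-$ satisfies the Stefan condition. Given $u$ and a profile, we write
\[
z=z(x,t):=\frac{u_+}{a^+}-\frac{u_-}{a^-}.
\]

\begin{Lemma}\label{lem:improve}
There are universal constants $R\ge8$, $\tau,\mu\in(0,1)$ and $K$ with the following property. Let $u$ be a weak solution of \eqref{eq:lambda} in $\C_R$ with $u(0,0)=0$. Suppose that, for some profile, $\lambda,\eps,|p|,|a^\pm-1|\le\mu$ and
\begin{equation}\label{eq:flat}
|z-\ell|\le\eps\ \text{ in }\C_R,\qquad \lambda|(a^\pm)'|\le\tau^{3/2}\eps,\qquad\lambda|b'|\le\tau^{3/2}\eps.
\end{equation}
Then there is a profile $(\tilde a^\pm,\tilde\ell)$ with $|\tilde a^\pm-a^\pm|+|\tilde p-p|\le K\eps$, such that $u(\tau x,\tau t)/\tau$ satisfies \eqref{eq:flat} for the profile $(\tilde a^\pm(\tau t),\tilde\ell(\tau x,\tau t)/\tau)$, with $\tau\lambda$ and $\tau^{1/4}\eps$ in place of $\lambda$ and $\eps$.
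\end{Lemma}

\begin{proof}
Set $\tau=R^{-4(n+1)}$. We choose $R$ large, and then $\mu$ small depending on $R$. In this proof $C$ is independent of $R$, while $O_R(\mu)$ denotes a quantity bounded by $C(R)\mu$.

\step{Step 1: Data away from the free boundary.}
We have $|b(0)|\le\eps$ and $|b'|\le4\mu$. So $|z-x_n|\le CR\mu\le\tau^{3/2}$ in $\C_R$. The function $w=(z-\ell)/\eps$ satisfies $|w|\le1$ and
\begin{equation}\label{eq:w}
\lambda c^\pm\p_tw-\Delta w=-\frac{\lambda c^\pm}{\eps}\Big(b'+z\,\frac{(a^\pm)'}{a^\pm}\Big)\quad\text{in }\{\pm u>0\}.
\end{equation}
The right side is bounded by $C$ for $|x_n|\le3$. Let
\[
S=[-R/2,R/2]^{n-1}\times[-R/2,0].
\]
By interior estimates in the variables $(x,t/\lambda)$,
\begin{equation}\label{eq:wmod}
|w(x,t)-w(\bar x,\bar t)|\le C\big(|x-\bar x|+|(t-\bar t)/\lambda|^{1/2}\big)
\end{equation}
on the set where $(x',t)\in S$ and $3/4\le|x_n|\le5/4$.

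Extend $w(x',\pm1,t)$ from $S$ to $\R^{n-1}\times\R$, by even reflections in $x'$ and as a constant in $t$ on either side. Then mollify. We obtain smooth functions $\psi^\pm(x',t)$, which are $2R$-periodic in each $x_i$, with
\[
|\psi^\pm|\le1,\qquad|\psi^\pm-w(\cdot,\pm1,\cdot)|\le\tau^{3/2}\ \text{ in }S.
\]
Their derivatives of each order in $(x',t/\lambda)$ are bounded in terms of $R$, uniformly in $\lambda$.

\step{Step 2: The linear transmission problem.}
In this step $z\in[-1,1]$ is an independent variable, and $\Delta$ acts in $(x',z)$. We write $[\varphi_z]=\varphi_z|_{z=0^+}-\varphi_z|_{z=0^-}$.

Let $\varphi_1$ be the bounded solution, defined for all times, of
\[
\lambda c^\pm\p_t\varphi_1=\Delta\varphi_1\ \text{ in }\{0<\pm z<1\},\qquad \varphi_1=0\ \text{ on }\{z=0\},\qquad\varphi_1=\psi^\pm\ \text{ on }\{z=\pm1\}.
\]
Then $|\varphi_1|\le1$. On each side, its derivatives in $(x',z,t/\lambda)$ are bounded in terms of $R$. By odd reflection, they are universally bounded for $|z|\le1/2$. Hence
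\[
[\p_z\varphi_1]=\sum_{\omega\in(\pi/R)\mathbb Z^{n-1}}F_\omega(t)e^{i\omega\cdot x'},\qquad|F_\omega|\le C_j(1+|\omega|)^{-j}\ \text{ for every }j.
\]
Put $\Lambda_\omega=2|\omega|\coth|\omega|\ge2$, and
\[
\varphi_2=\sum_\omega\Big(\int_{-\infty}^te^{-\Lambda_\omega(t-t')}F_\omega(t')\,dt'\Big)\frac{\sinh(|\omega|(1-|z|))}{\sinh|\omega|}\,e^{i\omega\cdot x'},
\]
with the limiting values at $\omega=0$. This function is harmonic on each side and vanishes at $z=\pm1$. On $\{z=0\}$ it satisfies $\p_t\varphi_2=[\p_z\varphi_2]+[\p_z\varphi_1]$. The spatial derivatives of $\varphi_2$ and $\p_t\varphi_2$ of order at most two are bounded by $CR^n$.

Therefore $\varphi=\varphi_1+\varphi_2$ equals $\psi^\pm$ at $z=\pm1$, is bounded by $CR^n$, and solves
\begin{equation}\label{eq:linear}
\lambda c^\pm\varphi_t-\Delta\varphi=O_R(\mu)\ \text{ for }\pm z>0,\qquad \varphi_t=[\varphi_z]\ \text{ on }\{z=0\}.
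\end{equation}
Moreover,
\begin{equation}\label{eq:phibounds}
|\nabla\varphi|+|D^2\varphi|+\lambda|\nabla\varphi_t|\le CR^n\ \text{ for }0<|z|\le\tfrac12,\qquad|\nabla_{x'}\varphi_t|\le CR^n\ \text{ on }\{z=0\}.
\end{equation}

\step{Step 3: Comparison.}
Let
\[
\Phi=C_1\tau^{3/2}\Big(e^{-\kappa t}+\sum_{i<n}\cosh\kappa x_i\Big)\big(4-|z|-z^2\big),
\]
where $C_1$ is a large universal constant. For a small universal $\kappa>0$, differentiation gives
\begin{equation}\label{eq:Phi}
\lambda c^\pm\Phi_t-\Delta\Phi\ge C_1\tau^{3/2}\ \text{ for }0<\pm z<1,\qquad\Phi_t-[\Phi_z]\ge C_1\tau^{3/2}\ \text{ on }\{z=0\}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\big|w(x,t)-\varphi(x',z(x,t),t)\big|<\Phi(x',z(x,t),t)\qquad\text{if }(x',t)\in S,\ |z(x,t)|\le1.
\end{equation}
Where $z=\pm1$, this follows from \eqref{eq:wmod} and the choice of $\psi^\pm$, since $|x_n\mp1|\le\tau^{3/2}$ there. Where $t=-R/2$ or some $|x_i|=R/2$, it holds because $\Phi\ge\tau^{3/2}e^{\kappa R/2}>CR^n$ for large $R$.

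Suppose that $w<\bar\varphi:=\varphi+\Phi$ fails for the first time at some other point. Near that point, define $Z(x,t)$ and $V(x,t)$ by
\[
Z-\eps\bar\varphi(x',Z,t)=\ell(x,t),\qquad V=a^+Z_+-a^-Z_-.
\]
The left side of the first equation is strictly increasing in $Z$ when $\mu$ is small. So $w\le\bar\varphi$ is equivalent to $z\le Z$, and hence to $u\le V$. Thus $V$ touches $u$ from above. We show that $V$ is a strict supersolution, which contradicts Lemma \ref{lem:touch}.

Implicit differentiation gives, on each side,
\[
\nabla Z=e_n+O_R(\mu),\qquad\Delta Z=\eps\Delta\bar\varphi+\eps O_R(\mu),\qquad\lambda Z_t=\lambda b'+\eps\lambda\bar\varphi_t+\eps O_R(\mu).
\]
By \eqref{eq:flat}, \eqref{eq:linear} and \eqref{eq:Phi},
\[
\frac{\lambda c^\pm V_t-\Delta V}{a^\pm\eps}\ge(C_1-C)\tau^{3/2}+O_R(\mu)>0.
\]
The free boundary of $V$ is the zero set of $\Gamma=\ell+\eps\bar\varphi(x',0,t)$. On it, $\nabla V^\pm=a^\pm\nabla\Gamma/(1-\eps\bar\varphi_z^\pm)$, and $|\nabla\Gamma|^2=1+|p|^2+\eps O_R(\mu)$. Hence
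\[
|\nabla\Gamma|\big(|\nabla V^+|-|\nabla V^-|\big)=b'+\eps[\bar\varphi_z]+\eps O_R(\mu)<b'+\eps\bar\varphi_t=\Gamma_t,
\]
again by \eqref{eq:linear} and \eqref{eq:Phi}. This is the required inequality. The bound $w>\varphi-\Phi$ is symmetric, and \eqref{eq:claim} follows.

\step{Step 4: The new profile.}
Put
\[
\beta(t)=\varphi(0,0,t),\qquad\alpha^\pm(t)=\varphi_z(0,0^\pm,t),\qquad P=\nabla_{x'}\varphi(0,0,0),
\]
so that $\beta'=\alpha^+-\alpha^-$. In $\C_{\tau R}$ we have $|z|\le2\tau R$ and $\Phi\le C\tau^{3/2}$. Also $R^n(\tau R)^2\le\tau^{3/2}$. By \eqref{eq:phibounds} and \eqref{eq:claim},
\begin{equation}\label{eq:taylor}
\big|w-\beta-P\cdot x'-\alpha^+z_++\alpha^-z_-\big|\le C\tau^{3/2}\quad\text{in }\C_{\tau R}.
\end{equation}
Define the new profile by
\[
\tilde a^\pm=\frac{a^\pm}{1-\eps\alpha^\pm},\qquad\tilde p=p+\eps P,\qquad\tilde b(0)=b(0)+\eps\beta(0).
\]
It differs from the old one as stated, with $K=CR^n$. We have
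\[
\tilde z=z-\eps(\alpha^+z_+-\alpha^-z_-),\qquad
\tilde b'=(1+|\tilde p|^2)(\tilde a^+-\tilde a^-)=b'+\eps\beta'+\eps O_R(\mu).
\]
Thus \eqref{eq:taylor} gives $|\tilde z-\tilde\ell|\le C\tau^{3/2}\eps\le\tau^{5/4}\eps$ in $\C_{\tau R}$. Finally, \eqref{eq:flat} and \eqref{eq:phibounds} give
\[
\tau^2\lambda|(\tilde a^\pm)'|\le CR^n\tau^2\eps\le\tau^{7/4}\eps,\qquad
\tau\lambda|\tilde b'|\le\tau^{5/2}\eps+\eps O_R(\mu)\le\tau^{7/4}\eps.
\]
These three inequalities are \eqref{eq:flat} for the rescaled solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
From now on $C$ may depend on the universal constants $R$ and $\tau$. Every vertical segment in $\C_R$ contains a zero of $u$, and all zeros satisfy $|x_n|\le\eps$. Translate any zero in $\C_R$ to the origin. Then \eqref{eq:flat} holds with $2\eps$ in place of $\eps$, for the profile $a^\pm=1$, $\ell=x_n$.

Set $\eps_k=2\eps\tau^{k/4}$. If $\eps_*$ is small, then $K\sum_k\eps_k\le\mu$, and Lemma \ref{lem:improve} can be iterated indefinitely. In the unscaled variables we obtain profiles $(a_k^\pm,\ell_k)$ such that, in $\C_{R\tau^k}$,
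\begin{equation}\label{eq:iter}
|z_k-\ell_k|\le\tau^k\eps_k,\qquad|z_k-x_n|\le C\eps\tau^k,\qquad\lambda|(a_k^\pm)'|\le\tau^{-2k}\eps_k.
\end{equation}
On $(-R\tau^{k+1},0]$ we also have $|a^\pm_{k+1}-a^\pm_k|+|p_{k+1}-p_k|\le K\eps_k$. Let $a^\pm_\infty=\lim a_k^\pm(0)$ and $p_\infty=\lim p_k$. Then $|a^\pm_\infty-1|+|p_\infty|\le C\eps$.

\step{Step 1: The gradient.}
Let $0<|h|\le2$, and choose $k$ with $2\tau^{k+1}<|h|\le2\tau^k$. By \eqref{eq:iter}, $u$ has the sign of $h$ in $B_{|h|/2}(he_n)\times(-\lambda h^2,0]$. So each vertical segment contains exactly one zero, and $\{u=0\}$ is a graph $x_n=f(x',t)$. The interior gradient estimate for \eqref{eq:w} at the $k$-th scale gives
\[
\big|\nabla u(he_n,0)-a_\infty^\pm(p_\infty,1)\big|\le C\eps_k\le C\eps|h|^{1/4}\qquad\text{for }\pm h>0.
\]
This holds uniformly with respect to the chosen zero, and $f$ is continuous because $u$ is. Hence $|\nabla u-e_n|\le C\eps$ in $\C_1$, and $\nabla u$ is continuous up to the graph from each side. At the origin, $\nabla u^\pm=a^\pm_\infty(p_\infty,1)$.

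\step{Step 2: The free boundary.}
Let $-R\tau^k<t\le0$ and $j=\lfloor k/2\rfloor$. Comparing $a_k^\pm$ with $a_j^\pm$, we find
\[
|a_k^\pm(t)-a^\pm_\infty|\le C\eps_j+R\lambda^{-1}\tau^{k-2j}\eps_j\le C\lambda^{-1}\tau^{k/8}.
\]
So $|b_k'(t)-B|\le C\lambda^{-1}\tau^{k/8}$, where $B=(1+|p_\infty|^2)(a^+_\infty-a^-_\infty)$. By \eqref{eq:iter}, the graph crosses every vertical segment of $\C_{R\tau^k}$. On it we have $|\ell_k|\le\tau^k\eps_k$, and in particular $|b_k(0)|\le\tau^k\eps_k$. Therefore
\[
|f(x',t)+p_\infty\cdot x'+Bt|\le C\lambda^{-1}(|x'|+|t|)^{9/8}\qquad\text{for }t\le0,\ |x'|+|t|\le1.
\]
Such an expansion holds at every point of the graph in $\C_R$. For two points at a small distance $\delta$, both expansions are valid on a common ball of radius $\delta$ in their past. So their gradients differ by at most $C\lambda^{-1}\delta^{1/8}$, and $f\in C^{1,1/8}$.

At the origin, the normal velocity of $\{u>0\}$ is $B/(1+|p_\infty|^2)^{1/2}$. By Step 1, this equals $|\nabla u^+|-|\nabla u^-|$.
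\end{proof}

\end{document}
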